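\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PK}{{\mathcal P}_n(K)}
\newcommand{\ze}{\zeta}
\newcommand{\de}{\delta}
\newcommand{\ff}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}
\newtheorem{olemma}[othm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of $L^q$ Tur\'an inequalities]
{A short proof of the Tur\'an type inequality in $L^q$\\
on Er\H od domains, and its extension\\ to all convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1939 Tur\'an and Er\H od began to study how small the derivative of a
polynomial $p$ of degree $n$ can be if all zeros of $p$ lie in a given convex
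set $K$. Glazyrina and R\'ev\'esz proved that
$\|p'\|_{L^q(\partial K)}\ge c_Kn\|p\|_{L^q(\partial K)}$ for all $q\ge1$
when $K$ is a generalized Er\H od domain.

We give a short, elementary proof of their theorem, with an explicit constant.
It treats straight and curved boundary pieces, and small and large degrees,
all at once. By a separate argument we also obtain the inequality for every
compact convex domain, as they conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $K\subset\CC$ be a \emph{convex domain}, meaning a compact convex set
with interior points. Its boundary is $\Gamma$, its perimeter $L$, its
diameter $d$ and its transfinite diameter $\Delta$. Let $\PK$ be the set of
polynomials of exact degree $n\ge1$ with all zeros in $K$, and put
\[
\|p\|_q:=\Big(\int_\Gamma|p(z)|^q\,|dz|\Big)^{1/q},\qquad
\|p\|_\infty:=\max_\Gamma|p|=\max_K|p|.
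\]
Our subject is the converse Markov inequality
\begin{equation}\label{main}
\|p'\|_q\ge c_K\,n\,\|p\|_q\qquad(n\in\NN,\ p\in\PK).
\end{equation}

Tur\'an \cite{Tur} proved it for the unit disk, where $|p'|\ge\frac n2|p|$ at
every boundary point. Levenberg and Poletsky \cite{LP} carried this pointwise
estimate over to $R$-circular domains, those for which each boundary point
lies on a circle of radius $R$ enclosing $K$. No such estimate is possible
once $\Gamma$ contains a segment. Nevertheless, Er\H od \cite{Er} obtained
\eqref{main} with $q=\infty$ for a class of domains bounded by curved arcs
and short segments. The case $q=\infty$ was completed in \cite{Rev}.

\begin{othm}[Hal\'asz--R\'ev\'esz]
If $K$ is a convex domain of minimal width $w$, then \eqref{main} holds for
$q=\infty$ with $c_K=0.0003\,w/d^2$.
\end{othm}

For $1\le q<\infty$, Glazyrina and R\'ev\'esz \cite{GR1} proved \eqref{main}
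for domains of positive depth, a class which excludes acute corners, and
conjectured it for all convex domains. In \cite{GR2} they treated the
$E$-domains of Definition \ref{d:E} below. These include Er\H od's domains
and may have acute corners.

\begin{othm}[Glazyrina--R\'ev\'esz]\label{t:GR}
If $K$ is an $E(k,d,\Delta,\kappa,\xi,\de)$-domain, then \eqref{main} holds
for all $q\ge1$, with $c_K>0$ an explicit function of these parameters.
\end{othm}

Later they reached the order $n/\log n$ for all convex domains \cite{GR3},
and the order $n$ for convex polygons \cite{GR4}. Neither result contains
Theorem \ref{t:GR}, and we know of no earlier proof of it other than the
original one.

That proof handles the curved pieces of $\Gamma$ by constructing a larger
convex domain and applying Strantzen's extension of Blaschke's rolling ball
theorem to it. On each straight piece it shows that either $|p'/p|$ is large
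or $|p|$ is exponentially small. A Nikolskii type inequality then settles
large $n$, and a theorem of Gabriel settles small $n$.

The purpose of this note is to give a simpler proof. We keep Tur\'an's use of
$\Im(p'/p)$, Er\H od's use of the transfinite diameter, and the alternative
just described \cite[Section 5]{GR2}. Two observations replace the rest.
First, one supporting line estimate holds at \emph{every} boundary point, and
the inequality of arithmetic and geometric means turns it into the
alternative in one line. Second, small values of $p$ can be compared directly
with $\|p'\|_1$ rather than with $\|p\|_q$. The auxiliary domain and the
results of Strantzen, Nikolskii and Gabriel are then not needed.

The proof is contained in Sections \ref{s:prep}--\ref{s:proof}. Section
\ref{s:all}, on which it does not depend, proves the conjecture of \cite{GR1}
for $q\ge1$.

\section{Formulation of the results}\label{s:results}

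Let $\gamma:\RR\to\Gamma$ be the $L$-periodic counterclockwise
parametrization by arc length. By convexity $\dot\gamma=e^{i\alpha}$ a.e.,
where $\alpha$ is nondecreasing, and $|\ddot\gamma|=\alpha'$ a.e. Write
$\alpha_\pm$ for the one-sided limits of $\alpha$. Whenever
$\alpha_-(t)\le\psi\le\alpha_+(t)$, the line through $\gamma(t)$ with
direction $e^{i\psi}$ supports $K$ and has $K$ on its left. The jump
$\alpha_+(t)-\alpha_-(t)$ is the \emph{outer angle} at $\gamma(t)$. Note that
$L\le4d$, since $\Re\gamma$ and $\Im\gamma$ each have total variation at most
$2d$ over a period.

\begin{definition}[\cite{GR2}]\label{d:E}
Let $k\in\NN$, $\kappa>0$, $0<\xi\le\pi/2$ and $0<\de\le\Delta/2$. A convex
domain with diameter $d$ and transfinite diameter $\Delta\le d/2$ is an
$E(k,d,\Delta,\kappa,\xi,\de)$-domain if its boundary consists of $k$
consecutive arcs such that
\begin{enumerate}
\item each arc is either \emph{curved}, with $|\ddot\gamma|\ge\kappa$ a.e.\
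on it, or \emph{straight}, that is, a segment of length at most $\Delta-\de$;
\item where two arcs meet, the outer angle is at least $\xi$ times the number
of straight arcs among the two.
\end{enumerate}
\end{definition}

For such a domain we set
\[
\ell:=\Delta-\de,\qquad \ff:=\min(\xi,\kappa\ell)\in(0,\pi/2].
\]
We prove Theorem \ref{t:GR} in the following form.

\begin{theorem}\label{t:E}
Let $K$ be an $E(k,d,\Delta,\kappa,\xi,\de)$-domain. Then for all
$1\le q\le\infty$, $n\in\NN$ and $p\in\PK$,
\[
\|p'\|_q\ge\frac{\de\sin\ff}{3d^2}\,n\,\|p\|_q.
\]
\end{theorem}

Remark \ref{r:const} compares this constant with the one computed in
\cite{GR2}. The additional result is the following.

\begin{theorem}\label{t:all}
Let $K$ be any convex domain, and suppose that it contains a disk of radius
$r>0$. Then for all $1\le q\le\infty$, $n\in\NN$ and $p\in\PK$,
\[
\|p'\|_q\ge10^{-4}\,\frac{r^4}{d^5}\,n\,\|p\|_q.
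\]
\end{theorem}

\section{Technical preparations}\label{s:prep}

We always take $p\in\PK$ monic, with zeros $z_j=x_j+iy_j$, $j=1,\dots,n$.
Moving $K$ and the zeros by an isometry does not change $|p|$ or $|p'|$ at
corresponding points. So when we study a fixed $z\in\Gamma$, we may put it in
\emph{standard position}:
\[
z=\gamma(0)=0,\qquad \alpha_-(0)\le0\le\alpha_+(0),\qquad
K\subset\{\Im\ze\ge0\}.
\]
If $p(z)\ne0$, we then have $p'(0)/p(0)=\sum_j(-x_j+iy_j)/|z_j|^2$, which
gives Tur\'an's estimate
\begin{equation}\label{turan}
\sum_{j=1}^n\frac{y_j}{|z_j|^2}\le M:=\left|\frac{p'(z)}{p(z)}\right|.
\end{equation}

The next lemma is classical, see \cite[Section 5.5]{Rans}. We include its
usual proof for completeness.

\begin{olemma}[Fekete]\label{l:fekete}
If $p$ is monic of degree $n$, then $\|p\|_\infty\ge\Delta^n$.
\end{olemma}

\begin{proof}
By definition $\Delta=\lim V_N^{2/(N(N-1))}$, where $V_N$ is the largest
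modulus of the Vandermonde determinant of $N$ points of $K$. Let $N=mn$.
Replacing each power $z^{an+b}$ ($0\le a<m$, $0\le b<n$) by the monic
polynomial $p(z)^az^b$ leaves the determinant unchanged. Hence
$V_N\le N!\,C^N\|p\|_\infty^{nm(m-1)/2}$ with $C$ independent of $m$. Now let
$m\to\infty$.
\end{proof}

\begin{lemma}\label{l:var}
If $p\in\PK$, then $\|p\|_\infty\le\frac12\|p'\|_1$.
\end{lemma}

\begin{proof}
Let $z,\ze\in\Gamma$. Integrating $p'$ along both arcs between them gives
$2|p(z)-p(\ze)|\le\|p'\|_1$. By the maximum principle this remains true for
all $\ze\in K$. Take $\ze=z_1$.
\end{proof}

\section{A supporting line argument on the whole boundary}\label{s:geom}

\begin{lemma}\label{l:geom}
Let $K$ be an $E$-domain with any one of its boundary points in standard
position. Then every $\ze=x+iy\in K$ satisfies
\[
|\ze|\le\ell+\frac{y}{\sin\ff}.
\]
\end{lemma}

\begin{proof}
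If the arc $\gamma((0,\ell))$ meets a straight piece, then this piece, having
length at most $\ell$, has an endpoint $\gamma(v)$ with $0<v\le\ell$. There
$\alpha$ jumps by at least $\xi$. Otherwise $\alpha'\ge\kappa$ a.e.\ on
$(0,\ell)$. As $\alpha$ is nondecreasing, $\alpha_+(\ell)\ge\ff$ in both
cases.

So the supporting line with direction $e^{i\ff}$ passes through some
$\gamma(\tau)$ with $0\le\tau\le\ell$. Since $\Re\gamma(\tau)\le\ell$ and
$\Im\gamma(\tau)\ge0$, we get
\[
x-y\cot\ff\le\Re\gamma(\tau)-\Im\gamma(\tau)\cot\ff\le\ell .
\]
The same applies to the mirror image of $K$ in the imaginary axis. Thus
$|x|\le\ell+y\cot\ff$, and $|\ze|\le|\ell+y(\cot\ff+i)|\le\ell+y/\sin\ff$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{t:E}}\label{s:proof}

Put $A:=d^2/(\de\sin\ff)$, and let $z\in\Gamma$, with $p(z)\ne0$, be in
standard position. By the inequality of arithmetic and geometric means, Lemma
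\ref{l:geom}, and \eqref{turan} together with $|z_j|\le d$,
\[
|p(z)|^{1/n}\le\frac1n\sum_{j=1}^n|z_j|
\le\ell+\frac1{n\sin\ff}\sum_{j=1}^ny_j
\le\Delta-\de+\frac{AM}{n}\,\de .
\]
So either $M\ge n/(2A)$, or $|p(z)|\le(\Delta-\de/2)^n$. In the second case
Lemma \ref{l:fekete}, Lemma \ref{l:var} and the inequality $e^{-t}\le1/(et)$
for $t>0$ give
\[
|p(z)|\le e^{-n\de/(2\Delta)}\Delta^n
\le\frac{2\Delta}{en\de}\,\|p\|_\infty\le\frac{\Delta}{en\de}\,\|p'\|_1 .
\]
In both cases, and trivially if $p(z)=0$,
\begin{equation}\label{pointwise}
n|p(z)|\le2A\,|p'(z)|+\frac{\Delta}{e\de}\,\|p'\|_1\qquad(z\in\Gamma).
\end{equation}
Take $L^q$ norms. H\"older's inequality gives
$L^{1/q}\|p'\|_1\le L\|p'\|_q$, and $\Delta L\le2d^2$. Therefore
\[
n\|p\|_q\le\Big(2A+\frac{2d^2}{e\de}\Big)\|p'\|_q\le3A\,\|p'\|_q .
\]
This proves Theorem \ref{t:E}, and with it Theorem \ref{t:GR}. \qed

\begin{remark}\label{r:const}
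The proof in \cite{GR2} produces the value
\[
\min\Big(\frac\kappa4,\ 0.00022\,\frac{\de^2}{\Delta^2d},\
0.009\,\frac{\de^2\xi}{\Delta^2d}\Big).
\]
Since $\Delta\ge d/4$, our constant is larger whenever $\ff=\xi$, but it can
be smaller for very small $\kappa$. A few more lines give the constant
$1/(3R)$ with $R:=\max\big(1/\kappa,\ d^2/(\de\sin\xi)\big)$, which exceeds
the above value for all parameters.

It suffices to get \eqref{pointwise} a.e.\ with $R$ in place of $A$. If $z$
is interior to a straight piece, the proof of Lemma \ref{l:geom} works with
$\xi$ in place of $\ff$. If $z$ is interior to a curved piece, then
$\alpha(t)\ge t/R$ for $t>0$, because each straight piece begins with a jump
of at least $\xi\ge\ell/R$. For $0<\psi\le\pi/2$ the supporting line with
direction $e^{i\psi}$ thus passes through some $\gamma(\tau)$ with
$0\le\tau\le R\psi$, and for $x+iy\in K$
\[
x\sin\psi-y\cos\psi\le\int_0^\tau\sin(\psi-\alpha(t))\,dt\le R(1-\cos\psi).
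\]
By symmetry $x\sin\psi+(R-y)\cos\psi\le R$ for all $|\psi|\le\pi/2$. As
$y\le d\le R$, this means $x^2+y^2\le2Ry$ (the partial circularity of
\cite[Section 4]{GR2}), and \eqref{turan} gives $M\ge n/(2R)$.
\end{remark}

\section{Extension to arbitrary convex domains}\label{s:all}

For Theorem \ref{t:all} we replace $\|p'\|_1$ in \eqref{pointwise} by an
integral of $|p'|$ concentrated near $z$. By scaling, assume $d=1$. Let
$D_0\subset K$ be a closed disk with center $o$ and radius $r$, and put
$\mu:=r^2n/200$.

The next lemma is a variant of the tilted normal estimate of Hal\'asz and
R\'ev\'esz \cite{Rev}, see also \cite{GR3,GR4}. The idea of looking for large
values of $|p|$ slightly to one side of the inner normal is theirs. Here we
average over a circle instead of working on a chord, and the size of the
circle is determined by a zero of $p$.

\begin{lemma}\label{l:growth}
Let $p\in\PK$, and let $z=0\in\Gamma$ be in standard position, with
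$p(0)\ne0$ and $M\le r^4n/5000$. Then there are a zero $b$ of $p$ and a point
$w\in K$ such that $|w|\le|b|$ and $|p(w)|\ge e^{\mu|b|}|p(0)|$.
\end{lemma}

\begin{proof}
After a reflection we may assume $\Re o\ge0$. A zero with $x_j+y_j\ge0$
satisfies $|z_j|\le|x_j|+y_j\le x_j+3y_j$. Not all zeros are of this kind,
for otherwise
\[
n\le\sum_{j=1}^n\frac1{|z_j|}\le\sum_{j=1}^n\frac{x_j+3y_j}{|z_j|^2}\le4M<n .
\]
Among the zeros with $x_j+y_j<0$, let $b$ have the largest modulus
$\beta\in(0,1]$. Then $\Re b\le-\beta/\sqrt2$, and
\begin{equation}\label{zeros}
|z_j|\le x_j+3y_j+2\beta\qquad(j=1,\dots,n).
\end{equation}

Put $\rho:=r\beta/4$ and $\ve:=r^2\beta/96$, so that $\rho^2=6\ve\beta$.
Choose $\sigma$ so that $a:=\sigma b+\frac\beta4o$ has real part $-\ve$. Then
$0<\sigma\le\sqrt2\,(\frac1{96}+\frac14)<\frac12$. The disk
$D:=\sigma b+\frac\beta4D_0$ has center $a$ and radius $\rho$. It lies in the
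convex hull of $0$, $b$ and $D_0$, hence in $K$, and its points have modulus
at most $3\beta/4$. In particular $\rho\le\Im a\le3\beta/4$.

Let $m_j:=\max(|z_j-a|,\rho)$. From $|a|^2\ge6\ve\beta$, \eqref{zeros} and
$6\ve+2\Im a\le2\beta$ we obtain
\[
m_j^2-|z_j|^2\ge|a|^2+2\ve x_j-2y_j\Im a\ge2\ve(|z_j|+\beta)-2\beta y_j .
\]
Moreover, $m_j^2\le m_j\le|z_j|+\beta$ and $|z_j|\le m_j+\beta\le5m_j/r$.
Since $\log u\ge\frac12(1-u^{-2})$ for $u>0$, it follows that
\[
\log\frac{m_j}{|z_j|}\ge\frac{m_j^2-|z_j|^2}{2m_j^2}
\ge\ve-\frac{25\beta}{r^2}\,\frac{y_j}{|z_j|^2}.
\]
By Jensen's formula, $\log m_j$ is the mean of $\log|w-z_j|$ over
$w\in\partial D$. Summing over $j$ and using \eqref{turan}, we conclude that
\[
\max_{w\in\partial D}\log\left|\frac{p(w)}{p(0)}\right|
\ge n\ve-\frac{25\beta M}{r^2}
\ge\Big(\frac1{96}-\frac1{200}\Big)r^2n\beta\ge\mu\beta .\qedhere
\]
\end{proof}

We also need the familiar comparison of arcs and chords of a convex curve.

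\begin{lemma}\label{l:chord}
Any $z,\ze\in\Gamma$ are joined by an arc of $\Gamma$ of length at most
$\pi|z-\ze|/(2r^2)$.
\end{lemma}

\begin{proof}
Let $\psi\in[0,\pi]$ be the angle between $z-o$ and $\ze-o$, and let $s$ be
the length of the arc of $\Gamma$ in this angle. The part of $K$ in the angle
has area at most $\psi/2$, because $d=1$. Its area is at least $rs/2$,
because all supporting lines are at distance at least $r$ from $o$. So
$\psi\ge rs$. Finally, $|z-o|,|\ze-o|\ge r$ implies
$|z-\ze|\ge2r\sin(\psi/2)\ge2r\psi/\pi\ge2r^2s/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
First let $z=0$, $b$ and $w$ be as in Lemma \ref{l:growth}, and consider
\[
g(\ze):=\frac{p(\ze)-p(0)}{(1-i\mu\ze/2)^2}.
\]
For $\Im\ze\ge0$ we have
$1+\mu^2|\ze|^2/4\le|1-i\mu\ze/2|^2\le e^{\mu|\ze|}$. So $g$ is holomorphic
near $K$, and since $p(b)=0$,
\[
|p(0)|\le e^{-\mu|b|}\,|p(w)-p(b)|\le|g(w)|+|g(b)|.
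\]
By the maximum principle, $|p(0)|\le2|g(\ze)|$ for some $\ze\in\Gamma$. By
Lemma \ref{l:chord} we can write $\ze=\gamma(s)$ with $\nu|s|\le\mu|\ze|/2$,
where $\nu:=\mu r^2/\pi$. Hence
\[
|p(0)|\le\frac{2\,|p(\gamma(s))-p(\gamma(0))|}{1+\nu^2s^2}
\le2\int_\RR\frac{|p'(\gamma(u))|}{1+\nu^2u^2}\,du .
\]
At the boundary points to which Lemma \ref{l:growth} does not apply, we have
$|p|\le5000\,|p'|/(r^4n)$. Thus for every $t\in\RR$,
\[
|p(\gamma(t))|\le\frac{5000}{r^4n}\,|p'(\gamma(t))|
+2\int_\RR\frac{|p'(\gamma(t+u))|}{1+\nu^2u^2}\,du .
\]
Take $L^q$ norms in $t$ over one period. Minkowski's inequality yields
\[
\|p\|_q\le\Big(\frac{5000}{r^4n}+\frac{2\pi}{\nu}\Big)\|p'\|_q
=\frac{5000+400\pi^2}{r^4n}\,\|p'\|_q\le\frac{10^4}{r^4n}\,\|p'\|_q .\qedhere
\]
\end{proof}

\end{document}
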